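\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cst}{\mathrm{Cst}}

\begin{document}

\title[Almost-collision orbits: a short proof]{A Short Proof of the Abundance of Quasi-periodic Almost-collision Orbits in the Spatial Three-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
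An orbit of the three-body problem is called a quasi-periodic almost-collision orbit if it has no collision, if the distance between two of the bodies has lower limit zero and positive upper limit, and if it becomes quasi-periodic once double collisions are regularized. C.~Marchal predicted, and L.~Zhao proved, that in the spatial problem these orbits fill a set of positive measure on every negative energy surface. We give a shorter proof, valid for all masses. It is local near one rectilinear motion, it requires only a second order Taylor expansion of the Hamiltonian, and it uses the KAM theorem in its classical non-degenerate form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quasi-periodic almost-collision orbits}
A motion of three bodies may stay bounded while its velocities do not: it is enough that two of the bodies have closer and closer encounters without ever colliding. C.~Marchal \cite{Marchal} studied such motions in an averaged model of the lunar problem, where the third body is far from the other two. He predicted that they have positive measure in the spatial problem. For a triple star, this means that the chance of a collision does not tend to zero with the radii of the stars.

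Let $Q_1$ be the vector joining two of the bodies. A motion relative to the centre of mass is a \emph{quasi-periodic almost-collision orbit} if
\begin{itemize}
\item it is defined for all times and has no collision;
\item $\liminf |Q_1|=0$ and $\limsup|Q_1|>0$ as $t\to\pm\infty$;
\item after the collisions $Q_1=0$ are regularized and time is changed by $dt=|Q_1|\,d\tau$, it is an orbit of a linear flow on a smooth invariant torus.
\end{itemize}

A.~Chenciner and J.~Llibre \cite{CL} found the first such orbits, in the planar circular restricted problem. Their idea was to look for KAM tori of the regularized flow which meet the collision set. All orbits on such a torus come arbitrarily close to a collision, and most of them avoid it. J.~F\'ejoz \cite{F02} carried this out for the full planar problem.

The spatial problem was treated by L.~Zhao \cite{Zhao}, whose proof is, to our knowledge, the only one so far. There is a new difficulty in space: in the integrable approximation, the tori which meet the collision set form only a hypersurface. Zhao works near coplanar motions. He eliminates the two fast angles and the outer pericentre, extends the study of the quadrupolar system by Lidov and Ziglin \cite{LZ} to degenerate inner ellipses, and computes its torsion. He then applies an iso-energetic KAM theorem for properly degenerate systems, and derives transversality to the collision set from the octupolar term.

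This article gives a simpler proof of his theorem.

\begin{theo}\label{main}
Let the three masses be any positive numbers. Every negative energy surface of the spatial three-body problem contains a set of positive measure filled by quasi-periodic almost-collision orbits. Consequently, so does the phase space.
\end{theo}

\subsection{Outline of the proof}
We keep the strategy of \cite{CL,F02,Zhao}, but apply it in another region. The outer body moves on a nearly circular orbit of radius $\eps^{-4}$, and the inner pair oscillates almost along the line perpendicular to that orbit. One explicit chart covers a neighbourhood of this \emph{polar motion}. We shall
\begin{enumerate}
\item reduce and regularize the problem to a time-periodic system with three degrees of freedom, and expand it to second order (Sections \ref{sec:ham} and \ref{sec:reg});
\item read off three linear frequencies, whose non-trivial combinations have order $6$, $12$ or $14$ in $\eps$, and deduce an integrable normal form to any order (Section \ref{sec:nf});
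\item treat $\eps$ as an additional action, and conclude that the gaps between KAM tori have measure smaller than a high power of $\eps$ (Section \ref{sec:kam});
\item follow one collision orbit for one inner period in each direction, and conclude that all tori in a layer of thickness $\eps^{14}$ meet the collision set (Section \ref{sec:trans}).
\end{enumerate}
Neither the integrability of the quadrupolar system nor its phase portrait is needed, and no torsion is computed. The octupolar term, which is proportional to $m_0-m_1$, is not computed either, so equal masses need no special treatment. The only substantial result quoted is the classical KAM theorem.

Polar orbits are well known in the restricted lunar problem \cite{BFK}, where Meyer, Palaci\'an and Yanguas \cite{MPY} surrounded them by KAM tori. For tori of rectilinear type in the full problem, see \cite{PSY}. Replacing torsion by the dependence of linear frequencies on a parameter is the idea of Herman and F\'ejoz \cite{F04} in the planetary problem, and it rests on the non-degeneracy condition of Pyartli and R\"ussmann \cite{Pyartli,Russmann}. The reduction to a non-degenerate KAM theorem by adding parameters adapts a device of Herman and Sevryuk \cite{Sevryuk}.

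\section{Hamiltonian formalism}\label{sec:ham}

\subsection{The Hamiltonian}
We fix the centre of mass and use the Jacobi vectors: $Q_1$ joins $m_0$ to $m_1$, and $Q_2$ joins their centre of mass to $m_2$. Let $P_1,P_2$ be the conjugate momenta, and $\sigma_j=m_j/(m_0+m_1)$ for $j=0,1$. In suitable units of mass and time the Hamiltonian is
$$F=\frac{|P_1|^2}{2}-\frac1{|Q_1|}+\frac{|P_2|^2}{2\mu}+V(Q_1,Q_2),\qquad
V=-\frac{M\sigma_0}{|Q_2+\sigma_1Q_1|}-\frac{M\sigma_1}{|Q_2-\sigma_0Q_1|},$$
with constants $\mu,M>0$. Let $(e_1,e_2,e_3)$ be the standard basis of $\R^3$ and $\kappa=M\sigma_0\sigma_1/2>0$. For bounded $q=(q_1,q_2,q_3)$ and large $R$,
\begin{equation}\label{tidal}
V(q,Re_1)=-\frac MR+\kappa\,\frac{|q|^2-3q_1^2}{R^3}+O(R^{-4}),
\end{equation}
the remainder being analytic in $(q,1/R)$.

Write $\vec C=Q_1\times P_1+Q_2\times P_2$. The dilation $(Q,P)\mapsto(\ell^2Q,\ell^{-1}P)$ multiplies $F$ by $\ell^{-2}$ and $\vec C$ by $\ell$. Dilations and rotations preserve the class of quasi-periodic almost-collision orbits. We may therefore work along a convenient curve of values of $(F,\vec C)$, and return to a fixed energy at the end.

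\subsection{Reduction of the rotations}\label{sub:red}
We use the classical reduction in a frame which follows the outer body. Fix $\vec C=Ce_3$ with $C>0$. If $Q_2$ is not vertical, then $Q_2=R\,\mathcal Re_1$ with $R>0$, where $\mathcal R$ is a rotation about $e_2$ by an angle $\beta\in(-\frac\pi2,\frac\pi2)$ followed by a rotation about $e_3$ by an angle $\alpha$. Set
$$Q_1=\mathcal Rq,\qquad P_1=\mathcal Rp,\qquad P_R=P_2\cdot\mathcal Re_1,\qquad G=(G_1,G_2,G_3)=q\times p .$$
The vector $\mathcal Re_2$ is horizontal, and $Q_2\times P_2$ is orthogonal to $\mathcal Re_1$. Hence
$$\mathcal R^{-1}\vec C=\Bigl(G_1,\,0,\,\sqrt{C^2-G_1^2}\Bigr).$$
This determines $\beta$ and $\mathcal R^{-1}(Q_2\times P_2)=\mathcal R^{-1}\vec C-G$. So $(q,p,R,P_R,\alpha)$, with $|G_1|<C$, are coordinates on this part of the level set of $\vec C$. On it,
$$P_1\cdot dQ_1+P_2\cdot dQ_2=p\cdot dq+P_R\,dR+\vec C\cdot(e_3\,d\alpha+\mathcal Re_2\,d\beta)=p\cdot dq+P_R\,dR+C\,d\alpha .$$
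Thus $(q,p,R,P_R)$ are canonical coordinates for the reduced system, whose Hamiltonian is
\begin{equation}\label{reduced}
F=\frac{|p|^2}2-\frac1{|q|}+\frac{P_R^2}{2\mu}+\frac{\bigl(\sqrt{C^2-G_1^2}-G_3\bigr)^2+G_2^2}{2\mu R^2}+V(q,Re_1).
\end{equation}
The longitude $\alpha$ is recovered by a quadrature, since $d\alpha/dt$ is an analytic function of $(R,G)$.

\section{Regularization}\label{sec:reg}

\subsection{Kustaanheimo-Stiefel regularization}
We use the spinor form of this regularization \cite{SS,Kummer}. Let $S=(S_1,S_2,S_3)$ be the Pauli matrices, and let $^*$ denote the conjugate transpose. For $u,w\in\C^2$ with $u\ne0$ and $\im u^*w=0$, define $(q,p)$ by
$$q=u^*Su=\bigl(2\bar u_1u_2,\ |u_1|^2-|u_2|^2\bigr)\in\C\times\R,\qquad w=(p\cdot S)u .$$
The second equation has a unique solution, because $p\mapsto(p\cdot S)u$ is injective with values in the three-dimensional space $\{w:\im u^*w=0\}$. The multiplication rules of the $S_j$ give
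\begin{equation}\label{ks}
|q|=|u|^2,\qquad |w|=|p|\,|u|,\qquad p\cdot dq=2\re(w^*du),\qquad G=-\im(u^*Sw).
\end{equation}
The regularized phase space of the inner pair is the quotient of $\{\im u^*w=0\}\setminus\{(0,0)\}$ by the action $(u,w)\mapsto(e^{it}u,e^{it}w)$. It consists of the space of the $(q,p)$ and of the \emph{collision set} $\{u=0\}$. The functions $q$, $|q|$ and $G$ are analytic on it, and rotations act on it through $SU(2)$.

\subsection{Regular coordinates}
Let $L>0$, $\theta\in\T=\R/2\pi\Z$, and $z_1,z_2\in\C$ with $I_j=|z_j|^2<L$. Put $r_j=\sqrt{L-I_j}$ and
$$a=e^{i\theta/2}(r_1,z_1),\qquad b=e^{-i\theta/2}(r_2,\bar z_2),\qquad u=\frac{a-b}{\sqrt2},\qquad w=i\,\frac{a+b}{\sqrt2}.$$
The constraint $\im u^*w=0$ reads $|a|=|b|$. Hence $(L,\theta,z_1,z_2)$ are coordinates on the open subset $\{a_1b_1\neq0\}$ of the quotient. We also use $x=x_1+ix_2$ and $y=y_1+iy_2$, defined by
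$$z_1=\tfrac12(x-iy),\qquad \bar z_2=\tfrac12(x+iy).$$
Then $I_1+I_2=\frac12(|x|^2+|y|^2)$ and $I_1-I_2=x_1y_2-x_2y_1$. We write $x\cdot y=x_1y_1+x_2y_2$ and
$$s=1-\cos\theta .$$
The symbol $O_j$ stands for an analytic function vanishing to order at least $j$ at $z=0$.

\begin{lem}\label{lem:coord}
In these coordinates the symplectic form is $dL\wedge d\theta+dy_1\wedge dx_1+dy_2\wedge dx_2$, the collision set is $\{\theta=0,\ y=0\}$, and
$$\tfrac12|q|\,(|p|^2+1)=L,\qquad G_1+iG_2=r_2\bar z_2-r_1z_1,\qquad G_3=I_1-I_2 .$$
For $L=1$,
$$|q|=s+\tfrac12\bigl(|y|^2\cos\theta-x\cdot y\,\sin\theta\bigr)+O_4,\qquad q_1+iq_2=sx-y\sin\theta+O_3,\qquad G_1+iG_2=iy+O_3 .$$
\end{lem}

\begin{proof}
By \eqref{ks}, modulo exact forms,
$$p\cdot dq\equiv\im(a^*da)-\im(b^*db)=L\,d\theta+\im(\bar z_1dz_1+\bar z_2dz_2)\equiv L\,d\theta+y\cdot dx .$$
A collision means $a=b$, that is $\theta=0$ and $z_1=\bar z_2$. Again by \eqref{ks},
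\begin{gather*}
|q|(|p|^2+1)=|a|^2+|b|^2=2L,\qquad G=\tfrac12(b^*Sb-a^*Sa),\qquad |q|=L-\re\bigl(e^{i\theta}(r_1r_2+z_1z_2)\bigr),\\
q_1+iq_2=(r_1-e^{i\theta}r_2)z_1+(r_2-e^{-i\theta}r_1)\bar z_2 .
\end{gather*}
For $L=1$ we have $r_j=1+O_2$ and $r_1r_2+z_1z_2=1-\frac12|y|^2-\frac i2\,x\cdot y+O_4$, and the expansions follow.
\end{proof}

\subsection{Regularized Hamiltonian}
For small $\eps>0$, we choose the angular momentum $C$ and the energy $E$ as follows:
$$R_0=\eps^{-4},\qquad \nu=\kappa\eps^{12},\qquad n=\eps^6\sqrt{\bigl(M-\tfrac{15}2\kappa\eps^8\bigr)/\mu},\qquad C=\mu nR_0^2,\qquad E=-\frac12+\frac{nC}2-\frac M{R_0}.$$
Thus $M/R_0=nC+\frac{15}2\nu$. The correction $\frac{15}2\nu$ will cancel the mean radial force on the outer body. For this body we take the canonical coordinates $(x_3,y_3)$ given by
$$R=R_0\varrho,\qquad \varrho=1+\frac{x_3}{\sqrt C},\qquad P_R=\frac{\sqrt C}{R_0}\,y_3,$$
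and we set $z_3=(x_3-iy_3)/\sqrt2$, $I_3=|z_3|^2$, $z=(z_1,z_2,z_3)$ and $I=(I_1,I_2,I_3)$.

The functions $n$, $\nu$ and $C^{-1/2}$ are analytic at $\eps=0$, with zeros of order exactly $6$, $12$ and $1$. In this section and the next, all functions are $2\pi$-periodic in $\theta$ and real analytic in all their arguments, \emph{including $\eps$ near $0$}. For such functions $O(\eps^j)$ means divisible by $\eps^j$, so these estimates may be differentiated.

On $\{F=E\}$, the motion in the time $\tau$ given by $dt=|q|\,d\tau$ is that of $\mathcal F=|q|(F-E)$ on $\{\mathcal F=0\}$. By \eqref{tidal}, \eqref{reduced} and Lemma \ref{lem:coord},
$$\mathcal F=L-1+|q|\,W,$$
where
\begin{equation}\label{W}
\begin{split}
W={}&\frac n2\Bigl[y_3^2+\frac1{\varrho^2}\Bigl(x_3^2-2G_3\sqrt{1-G_1^2/C^2}+\frac{G_2^2+G_3^2-G_1^2}{C}\Bigr)\Bigr]\\
&+\nu\Bigl[\frac{15}2\Bigl(1-\frac1\varrho\Bigr)+\frac{|q|^2-3q_1^2}{\varrho^3}\Bigr]+O(\eps^{16}).
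\end{split}
\end{equation}
Since $d\theta/d\tau=\partial_L\mathcal F=1+O(\eps^6)$, we may solve $\mathcal F=0$ near $z=0$ in the form $L=1-h(z,\theta,\eps)$, and take $\theta$ as the time. The motion is then governed by the time-periodic Hamiltonian $h$:
$$x_j'=\partial_{y_j}h,\quad y_j'=-\partial_{x_j}h,\qquad\text{or equivalently}\qquad z_j'=i\,\partial_{\bar z_j}h .$$

\begin{lem}\label{lem:exp}
Up to a term independent of $z$, we have $h=h_1+h_2+\eps^6O_3$, where $h_1$ is linear and $h_2$ is quadratic in $(z,\bar z)$, and
$$h_1=\frac{\nu}{\sqrt C}\bigl(\tfrac{15}2s-3s^3\bigr)x_3+O(\eps^{16}),\qquad h_2=nsA+\nu B+O(\eps^{16}),$$
with
\begin{align*}
A&=I_3-I_1+I_2+\frac{y_1^2-y_2^2}{2C},\\
B&=\tfrac32s^2\bigl(|y|^2\cos\theta-x\cdot y\,\sin\theta\bigr)-3s\,(sx_1-y_1\sin\theta)^2+\bigl(6s^3-\tfrac{15}2s\bigr)\frac{x_3^2}C .
\end{align*}
\end{lem}

\begin{proof}
We have $h=(|q|W)|_{L=1-h}$. Both $|q|W$ and its derivative in $L$ are of the form $\eps^6O_2+O(\eps^{12})$. Hence $h=(|q|W)|_{L=1}+\eps^{12}O_4+O(\eps^{18})$. It remains to insert the expansions of Lemma \ref{lem:coord} in \eqref{W}.
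\end{proof}

\section{Normal Forms}\label{sec:nf}

\subsection{Averaging}
We shall use the usual averaging step in the following form.

\begin{lem}\label{lem:av}
Let $H=\varpi(\eps)\cdot I+O(\eps^j)$ be a time-periodic Hamiltonian with $\varpi(0)=0$, and let $d<j\le l$. Suppose that, for each $k\in\Z^3$, the function $k\cdot\varpi$ either vanishes identically or has a zero of order at most $d$ at $\eps=0$. Let $g=O(\eps^l)$ be a real polynomial in $(z,\bar z)$ with coefficients depending on $(\theta,\eps)$. Let $[g]$ be obtained by averaging $g$ over $\theta$ and keeping only the monomials $z^k\bar z^{k'}$ with $(k-k')\cdot\varpi\equiv0$.

Then, on any given ball and for small $\eps$, a $\theta$-periodic symplectic change of variables $\id+O(\eps^{l-d})$ transforms $H$ into
$$H-g+[g]+O(\eps^{j+l-d}).$$
This change is linear if $g$ is a quadratic form.
\end{lem}

\begin{proof}
Expand $g-[g]$ in the functions $e^{im\theta}z^k\bar z^{k'}$, and divide each coefficient by $i\bigl(m+(k-k')\cdot\varpi\bigr)$. Only finitely many $k,k'$ occur. So the divisors with $m\neq0$ are bounded away from zero for small $\eps$, and the others vanish to order at most $d$. We obtain an analytic function $\chi=O(\eps^{l-d})$ whose derivative along the flow $\theta'=1$, $z_j'=i\varpi_jz_j$ is $g-[g]$.

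Let $I_0$ be conjugate to $\theta$, and compose $I_0+H$ with the time-one map of $\chi$. The bracket of $I_0+\varpi\cdot I$ with $\chi$ contributes $[g]-g$. The remaining terms of Taylor's formula involve brackets of $\chi$ with functions which are $O(\eps^j)$.
\end{proof}

\subsection{The linear frequencies}
Set $c=(3/5)^{1/4}$ and
\begin{equation}\label{omega}
\omega(\eps)=n\,(-1,1,1)-\frac{3\sqrt{15}}2\,\nu\,(1,1,0)+\frac{15\nu}{4C}\,(1,-1,2).
\end{equation}
The three vectors in this formula are pairwise orthogonal. Therefore
\begin{equation}\label{nondeg}
\text{for every }k\in\R^3\setminus\{0\},\ k\cdot\omega\text{ has a zero of order }6,\ 12\text{ or }14\text{ at }\eps=0 .
\end{equation}
This property takes the place of all torsion conditions.

\begin{prop}\label{prop:lin}
There is a $\theta$-periodic linear symplectic change of variables which transforms $h_2$ into $\omega\cdot I+O(\eps^{16})$. It is independent of $\theta$ up to $O(\eps^6)$, and for $\eps=0$ it is the substitution $(x,y,z_3)\to(cx,y/c,z_3)$.
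\end{prop}

\begin{proof}
Denote the mean over $\theta$ by $\langle\cdot\rangle$. We have $\langle s\rangle=1$, $\langle s^3\rangle=\frac52$, $\langle s^2\cos\theta\rangle=-1$ and $\langle s\sin^2\theta\rangle=\frac12$, so that
$$\langle B\rangle=-\tfrac32\bigl(|y|^2+y_1^2\bigr)-\tfrac{15}2x_1^2+\frac{15}{2C}\,x_3^2 .$$
First make the symplectic substitution
$$x_1\to cx_1-\frac{y_2}{2cC},\qquad x_2\to cx_2-\frac{y_1}{2cC},\qquad y\to\frac yc .$$
It turns $A$ into $A_0=I_3-I_1+I_2$, and $B$ into a form $\tilde B$ with
$$\langle\tilde B\rangle=-\frac{3}{2c^2}\bigl(|y|^2+y_1^2\bigr)-\frac{15c^2}2x_1^2+\frac{15}{2C}\bigl(x_1y_2+x_3^2\bigr)+O(\eps^4).$$
Next compose with the flow of $A_0$ at time $-n\sin\theta$, which is $\id+O(\eps^6)$. This adds $nA_0\cos\theta$ to the Hamiltonian, which becomes $nA_0+\nu\tilde B+O(\eps^{16})$.

Finally apply Lemma \ref{lem:av} with $\varpi=n(-1,1,1)$, $g=\nu\tilde B$, $d=6$ and $j=l=12$. Up to $O(\eps^{18})$, it replaces $\nu\tilde B$ by the average of $\nu\langle\tilde B\rangle$ over the flow $(e^{-it}x,e^{-it}y,e^{it}z_3)$ of $A_0$. The averages of $x_1^2$, $y_1^2$, $x_1y_2$, $x_3^2$ are $\frac12|x|^2$, $\frac12|y|^2$, $\frac12(I_1-I_2)$, $I_3$. Since $15c^2=9/c^2=3\sqrt{15}$, we are left with
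$$nA_0-\frac{3\sqrt{15}}4\,\nu\bigl(|x|^2+|y|^2\bigr)+\frac{15\nu}{4C}(I_1-I_2+2I_3)+O(\eps^{16})=\omega\cdot I+O(\eps^{16}).\qedhere$$
\end{proof}

\subsection{Elimination of the angles}
We now restrict to distances of order $\eps^9$ from $z=0$. There, the non-linear terms are smaller than all the divisors in \eqref{nondeg}. From now on $I_j=|\zeta_j|^2$ refers to the new variable $\zeta$.

\begin{prop}\label{prop:nf}
For every $N\ge15$ there is a change of variables $z=\eps^9\Psi(\zeta,\theta,\eps)$, with $\Psi$ periodic in $\theta$ and analytic for $|\zeta|<2$ and $\eps$ near $0$, after which the motion is governed by a Hamiltonian
\begin{equation}\label{nf}
K(I,\eps)+\eps^NK_*(\zeta,\theta,\eps),\qquad K=\omega(\eps)\cdot I+O(\eps^{15}),
\end{equation}
with $K$ and $K_*$ analytic. For $\eps=0$, the map $\Psi$ is $(x,y,z_3)\mapsto(cx,y/c,z_3)$.
\end{prop}

\begin{proof}
After the change of Proposition \ref{prop:lin}, the Hamiltonian is
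$$\omega\cdot I+\tilde h_1+\tilde h,\qquad \tilde h=\eps^{16}O_2+\eps^6O_3 .$$
The linear part $\tilde h_1$ is $O(\eps^{13})$. Its mean is $O(\eps^{16})$, because $\langle\frac{15}2s-3s^3\rangle=0$ and the change depends on $\theta$ only at order $\eps^6$. Each $\omega_j$ has a zero of order exactly $6$. Hence the equations
$$z_j'=i\omega_jz_j+i\,\partial_{\bar z_j}\tilde h_1,$$
solved by Fourier series, have a periodic solution $z_*(\theta,\eps)=O(\eps^{10})$.

Put $z=z_*+\eps^9\zeta$. The motion of $\zeta$ is governed by
$$\omega\cdot I+\eps^{-18}\,\tilde h(z_*+\eps^9\zeta,\theta,\eps)=\omega\cdot I+O(\eps^{15}).$$
This function is analytic on any given ball for small $\eps$, and its Taylor coefficients in $\eps$ are polynomials in $(\zeta,\bar\zeta)$. Both properties are preserved by the transformations of Lemma \ref{lem:av}.

Apply that lemma with $\varpi=\omega$, $d=14$ and $j=15$, successively for $l=15,\dots,N-1$. At each step take for $g$ the term in $\eps^l$ of the difference between the current Hamiltonian and $\omega\cdot I$. By \eqref{nondeg}, $[g]$ depends only on $(I,\eps)$, and the new error is $O(\eps^{l+1})$. All these transformations are $\id+O(\eps)$.
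\end{proof}

\section{Application of a KAM theorem}\label{sec:kam}

\subsection{The classical KAM theorem}
A vector $\Omega\in\R^d$ is $(\gamma,\bar\tau)$-Diophantine if $|k\cdot\Omega|\ge\gamma|k|^{-\bar\tau}$ for all $k\in\Z^d\setminus\{0\}$, where $|k|=\sum|k_j|$. We need the KAM theorem under Kolmogorov's condition, with the smooth interpolation of the tori due to Lazutkin and P\"oschel \cite{Poschel}.

\begin{theo}\label{kam}
Let $H^0(J)$ be real analytic near $J^0\in\R^d$, $d\ge2$, with invertible Hessian at $J^0$. Fix $\bar\tau>d-1$, $\sigma>0$ and $r\in\N$. Let $\delta>0$ be small enough, let $0<\gamma\le\delta^2$, and let $D$ be the open ball of radius $\delta$ about $J^0$. Let $H(\vartheta,J)$ be a real Hamiltonian, $2\pi$-periodic in each $\vartheta_j$, which is holomorphic and satisfies
$$|H-H^0|\le\gamma^{2r+4}\qquad\text{for }|\im\vartheta_j|<\sigma,\ |J_j-J_j^0|<3\delta .$$
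Then there is a smooth map $\Phi:\T^d\times D\to\T^d\times\R^d$ with the following properties:
\begin{itemize}
\item $\|\Phi-\id\|_{C^r}\le\Cst\,\gamma$, with a constant independent of $\delta$, $\gamma$ and $H$;
\item if $|J-J^0|\le\delta/2$ and $\nabla H^0(J)$ is $(\gamma,\bar\tau)$-Diophantine, then $\Phi(\cdot,J)$ embeds $\T^d$ as a Lagrangian torus, and the curves $t\mapsto\Phi(\vartheta+t\nabla H^0(J),J)$ are orbits of $H$.
\end{itemize}
\end{theo}

This is a special case of \cite[Theorem 1.1]{Popov}, whose constants do not depend on the domain $D$. In the notation of that paper, take $\kappa=\gamma$, $\varsigma=1$, $L_1=\max(1,1/\sigma)$ and $L_2=1/\delta$. Cauchy's inequalities give $\epsilon_H\le\gamma^{2r+2}$, and part (ii) of the theorem bounds $\|\Phi-\id\|_{C^r}$ by $\Cst\,\gamma^{-r}\sqrt{\epsilon_H}$.

We also recall an elementary estimate \cite{Pyartli,Russmann}. If $j\geq1$ and $|g^{(j)}|\ge c_0>0$ on an interval, then
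\begin{equation}\label{sublevel}
\operatorname{meas}\{|g|\le\eta\}\le\Cst_j\,(\eta/c_0)^{1/j}.
\end{equation}
Indeed, if this set has measure greater than $j\ell$, it contains $j+1$ points at mutual distances at least $\ell$. The divided difference of $g$ at these points gives $c_0/j!\le(j+1)\eta/\ell^j$.

\subsection{Measure of the invariant tori}
We fix $N=32\cdot700+1$; any larger number would do. Write $\zeta_j=\sqrt{I_j}\,e^{i\varphi_j}$. By a \emph{KAM torus} of \eqref{nf}, for a given $\eps$, we mean a smooth invariant graph $I=I(\theta,\varphi)$ over $\T^4$ on which the flow is smoothly conjugate to a linear flow with Diophantine frequencies.

\begin{prop}\label{prop:kam}
Let $\xi^0\in(0,\infty)^3$ with $\sum\xi_j^0<4$, and let
$$\mathcal Q_\delta=\bigl\{(I,\eps):\ |I_j-\xi^0_j|\le\delta/6,\ |\eps|\le\delta/6\bigr\}.$$
For small $\delta$, there is a compact subset of $\T^4\times\mathcal Q_\delta$, whose complement has measure $O(\delta^{49})$, with the following property. For each of its points $(\theta,\varphi,I,\eps)$, the system \eqref{nf} with parameter $\eps$ has a KAM torus through $(\theta,\varphi,I)$, on which $I$ varies by $O(\delta^{700})$.
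\end{prop}

\begin{proof}
\emph{A non-degenerate extension.} Let $I_0$ be conjugate to $\theta$, and $\hat I=(I_0,I)$. We regard $\eps$ and a new variable $\lambda\in\R^4$ as actions, conjugate to angles $\psi\in\T^5$. With $\vartheta=(\theta,\varphi,\psi)\in\T^9$ and $J=(\hat I,\lambda,\eps)\in\R^9$, set
$$H^0=I_0+K(I,\eps)+\lambda\cdot\hat I+\tfrac12\eps^2,\qquad H=H^0+\eps^NK_* .$$
Both $\lambda$ and $\eps$ are first integrals of $H$. On $\{\lambda=0\}$, the variables $(\theta,\varphi,I)$ follow the system \eqref{nf}.

Since $K=O(\eps^6)$, the Hessian of $H^0$ is invertible at $J^0=((0,\xi^0),0,0)$. We apply Theorem \ref{kam} with $d=9$, $r=14$, $\bar\tau=126$ and $\gamma=\delta^{700}$. This is possible because $|H-H^0|=O(\delta^N)$ is less than $\gamma^{32}$ for small $\delta$. The map $\Phi$ is an embedding, its image contains $\T^9\times\{|J-J^0|\le\delta/2\}$, and its inverse is $O(\gamma)$-close to the identity in $C^{14}$.

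Let $\hat{\mathcal Q}_\delta=[-\delta/6,\delta/6]\times\mathcal Q_\delta$. For $(\vartheta,\hat I,\eps)\in\T^9\times\hat{\mathcal Q}_\delta$, let $\Omega(\vartheta,\hat I,\eps)$ be the value of $\nabla H^0$ at the action component of $\Phi^{-1}(\vartheta,\hat I,0,\eps)$. We call $(\vartheta,\hat I,\eps)$ \emph{good} if $\Omega$ is $(\gamma,\bar\tau)$-Diophantine. The good points form a compact set. In $C^{14}$ we have $\Omega=\Omega^0+O(\gamma)$, where
$$\Omega^0=\nabla H^0|_{\lambda=0}=\bigl(1,\ \omega(\eps)+O(\eps^{15}),\ \hat I,\ \eps+O(\eps^5)\bigr).$$

\emph{Most points are good.} For $k\in\R^9$, consider the derivatives of $k\cdot\Omega^0$ of orders $0$ to $14$ along each of the five coordinate axes, at the centre of $\hat{\mathcal Q}_\delta$. If they all vanish, then $k=0$. Indeed, the first derivatives force the last five components of $k$ to vanish, the value forces the first one to vanish, and \eqref{nondeg} does the same for the other three.

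Hence there is $c_0>0$ such that, for every $k$, one of these derivatives has modulus at least $2c_0|k|$. For small $\delta$, independent of $k$, the same derivative of $k\cdot\Omega$ has modulus at least $c_0|k|$ on all of $\T^9\times\hat{\mathcal Q}_\delta$. By \eqref{sublevel} and Fubini's theorem, for $k\in\Z^9\setminus\{0\}$,
$$\operatorname{meas}\bigl\{|k\cdot\Omega|<\gamma|k|^{-126}\bigr\}\le\Cst\,\bigl(\gamma|k|^{-127}\bigr)^{1/14};$$
the set is empty if the derivative in question has order $0$. As $127/14>9$, the sum over $k$ is $O(\gamma^{1/14})=O(\delta^{50})$. Now project the good set to $\T^4\times\mathcal Q_\delta$ by forgetting $(\psi,I_0)$. The fibres have measure $\Cst\,\delta$, so the complement of the projection has measure $O(\delta^{49})$.

\emph{Good points give KAM tori.} For a good point, $(\vartheta,\hat I,0,\eps)$ lies on an invariant Lagrangian torus of $H$, on which the actions vary by $O(\gamma)$. Orbits are dense in this torus, so $\lambda=0$ and $\eps$ is constant on it. The torus is the graph of a closed one-form on $\T^9$ whose $d\psi$-components are constant. Therefore $\hat I$ does not depend on $\psi$, and the torus projects onto an invariant graph of \eqref{nf}.

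In the coordinates $\vartheta$, the vector field on the torus is independent of $\psi$, and it is linearized by a map $\vartheta\mapsto\vartheta+g(\vartheta)$ with $g$ periodic and $C^1$-small. Differentiating the conjugacy equation in $\psi$ shows that $\partial_\psi g$ is a first integral. It is thus constant, hence zero. So the first four components of this map linearize the flow on the projected torus, and their frequencies are Diophantine.
\end{proof}

\section{Transversality}\label{sec:trans}

\subsection{A layer of tori meeting the collision set}
We go back to the coordinates of Section \ref{sec:reg}, magnified as $(X,Y,Z_3)=\eps^{-9}(x,y,z_3)\in\C^3$. These are the components of $\Psi$, and the collision set is $\{\theta=0,\ Y=0\}$. We first follow an orbit which starts at a collision.

\begin{lem}\label{lem:torque}
There are an integer $m\le12$ and a basis $(X^0,\Delta)$ of $\C$ over $\R$, with $|X^0|\le1$, such that the solution starting from $(X^0,0,1)$ at $\theta=0$ satisfies
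$$Y(2\pi)-Y(-2\pi)=\eps^m\bigl(\Delta+O(\eps)\bigr).$$
\end{lem}

\begin{proof}
Let $X^0=X^0_1+iX^0_2$ be any point of the unit disc. By Lemma \ref{lem:exp}, the magnified vector field is $O(\eps^4)$, so the solution stays bounded for $|\theta|\le2\pi$. The same lemma gives
$$X'=O(\eps^6),\qquad Y'=-insY+f(\theta,\eps)+6\nu s^3X_1+O(\eps^{12}|Y|)+O(\eps^{15}).$$
Here $f=O(\eps^7)$ is the analytic function contributed by $h_1$, and it does not depend on the solution.

Let $Y_*$ solve $Y_*'=-insY_*+f$ with $Y_*(0)=0$. For $|\theta|\le2\pi$, Gronwall's inequality gives $Y=O(\eps^7)$, and then $Y-Y_*=O(\eps^{12})$. It follows that $(Y-Y_*)'=6\nu s^3X_1^0+O(\eps^{15})$, and so
$$Y(2\pi)-Y(-2\pi)=\eta(\eps)+60\pi\kappa\,\eps^{12}X_1^0+O(\eps^{15}),$$
where $\eta=Y_*(2\pi)-Y_*(-2\pi)$ is analytic and independent of $X^0$.

Let $m$ be the smaller of $12$ and the order of $\eta$ at $0$. The coefficient of $\eps^m$ above is $\Delta=\Delta_0+\Delta_1X^0_1$, with constants $\Delta_0\in\C$ and $\Delta_1\in\R$. We have $\Delta_0\ne0$ if $m<12$, and $\Delta_1\ne0$ if $m=12$. In both cases the polynomial
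$$\im\bigl(\overline{X^0}\Delta\bigr)=\im\bigl(\overline{X^0}\Delta_0\bigr)-\Delta_1X_1^0X_2^0$$
is not identically zero. We choose $X^0$ where it does not vanish.
\end{proof}

\begin{rem}
The term $6\nu s^3X_1$ is the tidal torque which the outer body exerts on the inner pair. It is present for all masses.
\end{rem}

Let $\zeta^0(\eps)$ be the point sent to $(X^0,0,1)$ by $\Psi(\cdot,0,\eps)$, and let $\xi(\eps)$ be its actions. Both are analytic in $\eps$. The point $\zeta^0(0)=\bigl(X^0/2c,\ \overline{X^0}/2c,\ 1\bigr)$ has norm less than $2$, and none of its components is zero.

\begin{prop}\label{prop:hit}
For small $\eps>0$, every continuous graph $I=I(\theta,\varphi)$ over $\T^4$ with $|I-\xi(\eps)|\le2\eps^{14}$ meets the collision set.
\end{prop}

\begin{proof}
For $\phi\in\R^3$, write $e^{i\phi}\zeta^0=(e^{i\phi_j}\zeta^0_j)_{j}$, and let $\Gamma(\phi)$ be the $Y$-component of $\Psi(e^{i\phi}\zeta^0,0,\eps)$. Then $\Gamma(0)=0$, and $\Gamma$ is bounded in $C^3$ uniformly in $\eps$. We evaluate $D\Gamma(0):\R^3\to\C$ on two vectors.

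For $\eps=0$ we have $\Gamma(\phi)=i(e^{i\phi_1}-e^{-i\phi_2})X^0/2c^2$. Therefore
$$D\Gamma(0)\,(1,1,0)=-X^0/c^2+O(\eps).$$

By \eqref{nf}, the solution of Lemma \ref{lem:torque} is $\zeta(\theta)=e^{i\theta\omega}\zeta^0+O(\eps^{15})$ for $|\theta|\le2\pi$. As $\Psi$ is periodic in $\theta$, this gives $Y(\pm2\pi)=\Gamma(\pm2\pi\omega)+O(\eps^{15})$. In the difference of these two values the second order terms of $\Gamma$ cancel, and $|\omega|^3=O(\eps^{18})$. Hence $Y(2\pi)-Y(-2\pi)=4\pi D\Gamma(0)\,\omega+O(\eps^{15})$, that is,
$$D\Gamma(0)\,(4\pi\eps^{-m}\omega)=\Delta+O(\eps).$$

Both vectors have length $O(\eps^{-6})$, and their images converge to a real basis of $\C$. So $D\Gamma(0)$ has a right inverse $T:\C\to\R^3$ of norm $O(\eps^{-6})$.

The section $\theta=0$ of the given graph has a continuous parametrization $\phi\mapsto e^{i\phi}\zeta^0+O(\eps^{14})$. On it, $Y$ is a continuous function $\tilde\Gamma(\phi)=\Gamma(\phi)+O(\eps^{14})$. For $v\in\C$ with $|v|\le\eps^{13}$ we have $|Tv|=O(\eps^7)$, and thus
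$$v-\tilde\Gamma(Tv)=O(|Tv|^2)+O(\eps^{14})=O(\eps^{14}).$$
For small $\eps$, the map $v\mapsto v-\tilde\Gamma(Tv)$ therefore sends the disc $|v|\le\eps^{13}$ into itself. It has a fixed point by Brouwer's theorem, and there $\tilde\Gamma(Tv)=0$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
\emph{Tori through collisions.} Apply Proposition \ref{prop:kam} with $\xi^0=\xi(0)$. For a small constant $c_1>0$ and all small $\delta$, the set
$$\bigl\{(\theta,\varphi,I,\eps):\ c_1\delta\le\eps\le2c_1\delta,\ |I-\xi(\eps)|\le\eps^{14}\bigr\}$$
lies in $\T^4\times\mathcal Q_\delta$. Its measure is a positive constant times $\delta^{43}$, whereas the exceptional set of Proposition \ref{prop:kam} has measure $O(\delta^{49})$. We fix a small $\delta$. Then a subset of positive measure consists of points lying on KAM tori with $|I-\xi(\eps)|\le2\eps^{14}$. By Proposition \ref{prop:hit}, all these tori meet the collision set.

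For each $\eps$, an orbit has a collision only if $y=0$ at one of the times $\theta\in2\pi\Z$. Such orbits lie in a countable union of submanifolds of codimension $2$, and we discard them. We are left with a set $\mathcal S$ of positive measure in the variables $(\theta,z,\eps)$.

\emph{The orbits of $\mathcal S$.} Along these orbits the outer body stays at a distance close to $\eps^{-4}$, so there is no collision at all. Both $|q|$ and $dt/d\theta$ are uniformly close to $1-\cos\theta$. Hence $t$ runs over all of $\R$, and $\limsup|Q_1|\ge1$. Each half-orbit is dense in its torus, which contains a point with $q=0$. Hence $\liminf|Q_1|=0$ as $t\to\pm\infty$.

It remains to restore the time $\tau$ and the longitude $\alpha$. Let $\vartheta\in\T^4$ now denote linearizing coordinates on a KAM torus, with $\vartheta'=\Omega$. The derivatives $d\tau/d\theta>0$ and $d\alpha/d\theta$ are smooth functions of $\vartheta$. Since $\Omega$ is Diophantine, Fourier series give constants $\tau_0>0$, $\alpha_0$ and smooth functions $g_1,g_2$ on $\T^4$ such that
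$$\frac{d\tau}{d\theta}=\tau_0\,(1+\Omega\cdot\nabla g_1),\qquad \frac{d\alpha}{d\theta}=\alpha_0\frac{d\tau}{d\theta}+\Omega\cdot\nabla g_2 .$$
The map $(\vartheta,\alpha)\mapsto(\vartheta+g_1\Omega,\ \alpha-g_2)$ is homotopic to the identity and has Jacobian $1+\Omega\cdot\nabla g_1>0$, so it is a diffeomorphism of $\T^5$. In these new angles, the motion in the time $\tau$ has constant velocity $(\Omega/\tau_0,\alpha_0)$. Thus every point of $\mathcal S$, with any initial longitude, gives a quasi-periodic almost-collision orbit.

\emph{A fixed energy.} Let $E_*<0$. Take $(\theta,z,\eps)$ outside the collision set, a longitude $\alpha$, and a unit vector $e$ near $e_3$. The first data define a state with energy $E(\eps)$ and angular momentum $C(\eps)e_3$. We turn it by the smallest rotation sending $e_3$ to $e$, and dilate it to the energy $E_*$. Its angular momentum becomes $C\sqrt{E/E_*}\;e$.

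The factor $C\sqrt{E/E_*}$ is $\eps^{-2}$ times an analytic function which does not vanish at $0$. Its derivative is therefore non-zero for small $\eps>0$, and $(\eps,e)$ are local coordinates for $\vec C$. By Sections \ref{sec:ham} and \ref{sec:reg}, $(\theta,z,\alpha)$ are local coordinates on each level set of $(F,\vec C)$. So we have defined a local diffeomorphism into the eleven-dimensional surface $\{F=E_*\}$.

The image of the set where $(\theta,z,\eps)\in\mathcal S$ has positive measure in this surface, and the orbits through it are quasi-periodic almost-collision orbits. Letting $E_*$ vary, we obtain by Fubini's theorem a set of positive measure in the phase space.
\end{proof}

\begin{rem}
The orbits found here stay close to the polar motion. They are different from the almost coplanar ones considered in \cite{Zhao}, about which this proof says nothing.
\end{rem}

\end{document}
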